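\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear,round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\R{\mathbb R}
\def\KL{\mathrm{KL}}
\def\eps{\varepsilon}
\def\one{\mathbf 1}
\DeclareMathOperator*{\ave}{ave}

\begin{document}

\title{Identifying clustered signals at all scales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Weak effects in a large data set become visible when they are clustered, but the form of the clustering is rarely known. We compare procedures with an oracle that is told the entire signal up to a relabeling of the cells of a hierarchical partition. This oracle knows the number, sizes, heights and nesting of the clusters at every scale. We construct one estimator whose risk, for every signal and every depth of the hierarchy, is at most the risk of the oracle at a slightly higher noise level, plus a small fraction of the signal energy and a constant. The fraction and the noise increase vanish as the branching number grows, however slowly, and such growth is necessary. For a fixed branching number the estimator runs in linear time. It is asymptotically Bayes optimal for randomly placed blocks of diverging average energy, whatever the joint distribution of their sizes, heights and regular shapes. In the multiple blocks model of Kou and Walther it adaptively attains the sharp identification boundary, which addresses the problem they left open. Detection behaves differently: matching the same oracle costs a factor between $D^{1/8}$ and $D^{1/4}$ in signal strength, where $D$ is the depth.
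\end{abstract}

\section{Introduction}

The entries of a very sparse signal in $n$ Gaussian observations must be of order $\sqrt{\log n}$ before they can be found. Far smaller entries suffice when they lie next to each other, because they can then be averaged. \citet{KW} quantified this gain for a signal that consists of many blocks of a common length. Their tests attain the detection boundary without knowing the length or the number of the blocks.

Two questions remain. First, one usually wants to know where the signal is, and \citet{KW} pose the construction of an adaptively optimal method for this task as an open problem. Second, blocks of equal length are only one kind of structure, as two examples show.

\begin{itemize}
\item[(i)] (Genome) A single sequence can carry altered segments whose lengths range from a few probes to a chromosome arm, each with its own effect size.
\item[(ii)] (Surveillance) Affected households may cluster within neighborhoods, and affected neighborhoods within districts. At each level only part of a region is affected, and the severity varies.
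\end{itemize}

Each such situation could be given its own model and its own procedure. We show that for identification this is unnecessary. We arrange the observations in a tree of nested cells and let an oracle know the signal up to an automorphism of the tree. Our main result, Theorem~\ref{main}, gives a single estimator that does essentially as well as this oracle at every signal. It assumes nothing about sparsity, block lengths, effect sizes or the number of scales that carry signal, and its bound does not depend on the depth of the tree.

The tree is only a device. We deduce optimality results for blocks at arbitrary positions on a lattice, with benchmarks that make no reference to it. We also show that the corresponding statement for detection is false.

\subsection{Review of block detection and identification}

In the multiple blocks model there are $m=n^{1-\alpha-\beta}$ blocks of $N=n^\alpha$ sites, on which the mean is $\mu=\sqrt{2r\log n/N}$. For $\beta>(1-\alpha)/2$, \citet{KW} show that detection is possible if $r$ exceeds
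\begin{equation}\label{rho}
\rho^*(\alpha,\beta)=\begin{cases}
\beta-(1-\alpha)/2&\text{if }\beta<\frac34(1-\alpha),\\
(\sqrt{1-\alpha}-\sqrt{1-\alpha-\beta})^2&\text{otherwise,}
\end{cases}
\end{equation}
and impossible if $r$ is smaller. The case $\alpha=0$ is due to \citet{Ing} and \citet{DJ}.

Support recovery without structure is well understood, see \citet{BNST}. \citet{JCL} identify very short and very sparse segments. \citet{Kou} treats blocks of polynomial length when their number is polylogarithmic, and also leaves polynomially many blocks open. \citet{JW} obtain sharp constants for the simultaneous detection of many changepoints, and \citet{KN} obtain sharp adaptive recovery in slowly mixing Gaussian hidden Markov models. Each of these results concerns a prescribed form of signal.

Comparison with an oracle that knows the signal up to a symmetry goes back to \citet{Rob}. For the group of all permutations see \citet{GR}, \citet{JZ}, \citet{Wei}, \citet{HNW} and \citet{LH}. \citet{CTHP} and \citet{IK} show that fixed hierarchical priors can have small regret. Under their conditions these papers give much finer bounds than ours, but their oracles are blind to the positions of the observations and gain nothing from clustering. For trees, dyadic CART \citep{Don} satisfies an oracle inequality up to a constant factor, which does not locate a sharp boundary. We know of no earlier sharp comparison with an oracle for a hierarchy of unbounded depth.

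\subsection{Organization of the paper and notation}

Section~\ref{sec:model} defines the model and the oracle, and Section~\ref{sec:est} constructs the estimator. Section~\ref{sec:opt} establishes its optimality, which Section~\ref{sec:blocks} applies to blocks on a lattice. Section~\ref{sec:det} treats detection, and Section~\ref{sec:disc} lists limitations and open problems. The proofs are in Section~\ref{sec:proofs}.

We write $\ave$ for an average over a finite set, $\|\cdot\|$ for the Euclidean norm and $\KL$ for the Kullback--Leibler divergence. The standard normal density on the Euclidean space at hand is $\phi$. We identify distributions with their densities. Logarithms are natural.

\section{The hierarchical model}\label{sec:model}

We observe
\begin{equation}\label{model}
X_i=\theta_i+Z_i,\qquad i=1,\ldots,n,
\end{equation}
where the $Z_i$ are i.i.d.\ standard normal and $\theta\in\R^n$ is arbitrary. Let $n=b^D$ and regard the $n$ sites as the leaves of the complete $b$-ary tree of depth $D$. A node $v$ is identified with the \emph{cell} of sites below it, and its children are $v1,\ldots,vb$. On a line the cells are the $b$-adic intervals. On a $d$-dimensional grid with $b=a^d$ they are the $a$-adic cubes.

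Let $G$ be the automorphism group of the tree, acting on $\R^n$ by permuting the sites. An element of $G$ is specified by a permutation $\pi_v$ of the children of each internal node $v$. The orbit of $\theta$ records how many cells of each size carry each kind of signal and how these cells are nested. It omits only their addresses. The $G$-invariant priors are the hierarchically exchangeable ones, see \citet{AP}.

The \emph{oracle risk} is
\[
R(\theta,\sigma^2)=\inf_{\delta}\E\|\delta(\theta+\sigma Z)-\theta\|^2 .
\]
The infimum is over equivariant estimators, meaning $\delta(gx)=g\delta(x)$ for all $g\in G$, and $\delta$ may depend on $\theta$. For a prior $\Pi$ let $R(\Pi,\sigma^2)$ be the Bayes risk at noise variance $\sigma^2$, and let $p_\Pi$ be the marginal density of $X$ in (\ref{model}). Equivariant estimators have constant risk on orbits. Therefore $R(\theta,\sigma^2)$ is the Bayes risk of the uniform prior on the orbit of $\theta$, whose marginal density is
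\[
p_\theta(x)=\ave_{g\in G}\phi(x-g\theta).
\]
The zero estimator shows that $R(\theta,\sigma^2)\le\|\theta\|^2$. The ratio of the two sides measures how much of the signal cannot be recovered.

We work in the following coordinates. Let $\bar x_v=\sum_{i\in v}x_i/\sqrt{|v|}$, and let $\R^b_0$ be the space of vectors in $\R^b$ with sum zero. The \emph{contrast} $x^v\in\R_0^b$ at an internal node $v$ is $(\bar x_{v1},\ldots,\bar x_{vb})$ minus its mean. The map $x\mapsto(\bar x_{\rm root},(x^v)_v)$ is an isometry, and $(gx)^{gv}=\pi_vx^v$. We call $e_v=\|\theta^v\|^2$ the energy at $v$.

\section{The tree mixture and the estimator}\label{sec:est}

We first construct a single density $q$ that is close to $p_\theta$ for all $\theta$. Let $b\ge8$ and put
\[
\eps=(\log b)^{-1/3},\qquad \eta=\sqrt\eps,\qquad t=\frac1{1+\eps}.
\]
For a finite group $K$ of orthogonal maps of a Euclidean space, let
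\begin{equation}\label{fK}
\mathcal M_K=\ave_{g\in K}\frac1{\det(I-tg)},\qquad
\Sigma_g=(1-t^2)\{(I-tg)^\top(I-tg)\}^{-1}.
\end{equation}
Let $f_K$ be the mixture of the laws $N(0,\Sigma_g)$, $g\in K$, with weights proportional to $1/\det(I-tg)$. If $g$ is a permutation, then $N(0,\Sigma_g)$ makes coordinates on a common cycle similar and allows their average to be large.

For $H\subset\{1,\ldots,b\}$ let $K_H$ be the group of permutations that fix every element of $H$, acting on $\R^b_0$, and write $f_H=f_{K_H}$. Let $w_H$ be probability weights proportional to $2^{-|H|}/\binom b{|H|}$. We define a density $q_v$ for the contrasts at and below $v$ by the recursion
\begin{equation}\label{q}
q_v(x)=\sum_Hw_H\,f_H(x^v)\prod_{i\in H}q_{vi}(x)\prod_{i\notin H}\phi_{vi}(x).
\end{equation}
Here $\phi_u$ is the standard normal density for the contrasts at and below $u$, and $q_u=\phi_u=1$ if $u$ is a site. Thus the children in $H$ are examined further, while each of the others is described by its average alone.

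The \emph{tree mixture} $q$ is the product of $q_{\rm root}$ and the $N(0,1+2/\eps)$ density for $\bar x_{\rm root}$. It is $G$-invariant. The form of (\ref{q}) is that of context-tree weighting \citep{WST} and of hidden Markov trees \citep{CNB}.

\begin{theorem}\label{red}
For all $b\ge8$, $D\ge1$ and $\theta\in\R^n$,
\[
\KL(p_\theta\|q)\le41\,\eps\|\theta\|^2+6/\eps .
\]
\end{theorem}

The proof splits the tree into two parts. The first is a skeleton whose nodes carry much energy on average, and describing the signal there up to symmetry is cheap relative to that energy. The second part may hold most of the energy and may have an enormous description. We show that the random relabeling hides it from the oracle as well, so that it can be ignored.

Let $q_s$ be the convolution of $q$ with $N(0,sI)$. Draw $s$ from the density proportional to $(1+s)^{-2}$ on $(0,\eta)$, draw $W\sim N(0,I)$, and set
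\begin{equation}\label{est}
Y=X+\sqrt s\,W,\qquad \hat\theta=Y+(1+s)\nabla\log q_s(Y).
\end{equation}
This is Tweedie's formula with $q_s$ in place of the unknown marginal density. Averaging over $(s,W)$ removes the randomization and can only lower the quadratic risk.

The density $q_s$ satisfies (\ref{q}) with $sI$ added to every covariance matrix. One pass up the tree evaluates it, and one pass down gives its gradient. Hence $\hat\theta$ takes $n\,b^{O(b)}$ operations. This is $O(n)$ for fixed $b$, and $O(n\log n)$ if $b\log b=o(\log\log n)$.

\section{Optimality of the estimator}\label{sec:opt}

\begin{theorem}\label{main}
For all $b\ge8$, $D\ge1$ and $\theta\in\R^n$, with $\eta=(\log b)^{-1/6}$,
\[
\E\|\hat\theta-\theta\|^2\ \le\ R(\theta,1+\eta)+164\,\eta\|\theta\|^2+24\,\eta^{-3}.
\]
\end{theorem}

Suppose that $b\to\infty$, however slowly, and that $\|\theta\|^2/\sqrt{\log b}\to\infty$. Then the remainder is $o(\|\theta\|^2)$. Increasing the noise variance to $1+\eta$ is the same as weakening the signal by a factor $1-o(1)$. So $\hat\theta$ attains every recovery threshold of the oracle with its sharp constant, and it matches the oracle's relative error when only part of the signal can be recovered.

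The oracle risk is a lower bound in the two usual senses. Its average under an invariant prior is at most the Bayes risk, and its supremum over an invariant set is at most the minimax risk. Theorem~\ref{main} therefore compares $\hat\theta$ with the optimal procedure for all such priors and sets at once.

For support recovery let $\theta=\mu\one_S$ with $\mu>0$. Let $R_{\rm Ham}(\theta,\sigma^2)$ be the smallest value of $\E|\tilde S\triangle S|$ among equivariant selectors $\tilde S$ at noise variance $\sigma^2$. Let $(\hat\mu,\hat S)$ minimize $\|\hat\theta-\mu'\one_{S'}\|$ over $\mu'\ge0$ and $S'$. This pair is found by sorting the entries of $\hat\theta$.

\begin{corollary}\label{ham}
Let $\theta=\mu\one_S$, $b\to\infty$ and $\|\theta\|^2/\sqrt{\log b}\to\infty$.
\begin{itemize}
\item[(i)] The set $\hat S_\mu=\{i:\hat\theta_i>\mu/2\}$ satisfies $\E|\hat S_\mu\triangle S|\le R_{\rm Ham}(\theta,1+\eta)+o(|S|)$.
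\item[(ii)] If $R(\theta,1+\eta)=o(\|\theta\|^2)$, then $|\hat S\triangle S|/|S|\to0$ in probability.
\end{itemize}
\end{corollary}

The condition $b\to\infty$ cannot be dropped, and no estimator has a remainder that decays faster than $1/\log b$.

\begin{proposition}\label{nec}
There are absolute constants $c,C>0$ with the following property. For all $b\ge2$, $D\ge1$ and every estimator $\tilde\theta$, there is a $\theta$ with $\|\theta\|^2\ge D$ and
\[
\E\|\tilde\theta-\theta\|^2\ge R(\theta,2)+c\,\|\theta\|^2/\log b-C .
\]
\end{proposition}

\section{Identification in the multiple blocks model}\label{sec:blocks}

Now let the sites form a $d$-dimensional discrete torus of side $a^D$, let $b=a^d$, and take the $a$-adic cubes as cells. As in \citet{CD}, we translate the data by a uniformly random vector, apply (\ref{est}), and translate back.

Call a set $I$ of sites a \emph{$\kappa$-regular block} if, with $\ell=|I|^{1/d}$, it lies in a cube of side at most $\kappa\ell$ and
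\[
|I\triangle(I+z)|\le\kappa\|z\|_\infty|I|/\ell\qquad\text{for all }z\in\mathbb Z^d .
\]
Intervals are $2$-regular. Cubes and balls are $\kappa$-regular with $\kappa$ depending only on $d$. The estimator does not use $\kappa$.

The first result allows any mixture of scales, heights and shapes. Its benchmark is the Bayes rule that knows this mixture.

\begin{theorem}\label{poisson}
Let $\Pi$ be the law of $\theta=\sum_j\mu_j\one_{I_j}$, where the pairs $(\mu_j,I_j)$ of positive heights and $\kappa$-regular blocks form a Poisson process with an arbitrary finite, translation invariant intensity. Let $m$ be the expected number of blocks, and suppose that $\mathcal E=\E\|\theta\|^2<\infty$. Then for $b\ge8$,
\[
\E\|\hat\theta-\theta\|^2\le R(\Pi,1+\eta)+C\eta\,\mathcal E+Cb^3(1+m),
\]
where $C$ depends only on $d$ and $\kappa$.
\end{theorem}

The remainder is $o(\mathcal E)$ if $b\to\infty$ and $b^3=o(\mathcal E/(1+m))$. In the calibration of (\ref{rho}) each block has energy $2r\log n$, so $b^3=o(\log n)$ suffices.

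For the model of \citet{KW} we can give the boundary explicitly, uniformly over the positions and shapes of the blocks.

\begin{theorem}\label{boundary}
Let $\alpha\ge0$, $\beta>0$, $\alpha+\beta\le1$, $N=n^{\alpha+o(1)}$ and $m=n^{1-\alpha-\beta+o(1)}$. Let $S$ range over the unions of $m$ disjoint $\kappa$-regular blocks of $N$ sites, assuming that such blocks exist. Let $\theta=\mu\one_S$ with $\mu=\sqrt{2r\log n/N}$. Suppose that $b\to\infty$ and $b^3=o(\log n)$.
\begin{itemize}
\item[(i)] If $r>\beta$, then $|\hat S\triangle S|/|S|\to0$ in probability, uniformly in $S$.
\item[(ii)] If $r<\beta$, then every selector $\tilde S$, even one that knows all parameters, satisfies $\sup_S\E|\tilde S\triangle S|\ge(1-o(1))mN$. No selector has the property in (i).
\end{itemize}
\end{theorem}

So the identification boundary is $r=\beta$, and $\hat S$ attains it without knowledge of $\alpha$, $\beta$, $r$ or the shapes. It coincides with (\ref{rho}) when $\alpha+\beta=1$, in agreement with \citet{Kou}, and lies strictly above (\ref{rho}) otherwise.

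Our criterion asks that the proportions of missed and of falsely selected sites vanish. \citet{Kou} asks that \emph{every} block be located with vanishing relative error. With polynomially many long blocks, that stricter goal is unattainable for every fixed $r$. To see this, take $d=1$, $\alpha>0$ and $\alpha+\beta<1$. Put the blocks in separate windows, each independently at one of two positions $\lfloor\delta N\rfloor$ apart. The best rule errs in each window independently with probability $n^{-\delta r/2+o(1)}$. If $\delta r<2(1-\alpha-\beta)$, it therefore errs somewhere with probability tending to one.

\section{Comparison with detection}\label{sec:det}

For testing $\theta=0$, the oracle may use any $G$-invariant test, chosen with knowledge of $\theta$. One might expect that it can again be matched up to a factor $1+o(1)$. It cannot, but the loss is at most of order $(\log n)^{1/4}$ for every signal.

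\begin{theorem}\label{det}
Let $b\ge2$.
\begin{itemize}
\item[(i)] For $\gamma\in(0,1)$ there is a constant $C$, depending only on $\gamma$, and a single test of level $\gamma$ with the following property. If the error probabilities of some invariant test of $0$ against $\theta$ sum to at most $1/2$, then this single test has power at least $1-\gamma$ against $\lambda\theta$ for all $\lambda\ge CD^{1/4}$.
\item[(ii)] Let $D\to\infty$ and $\lambda=o(D^{1/8})$. There are sets $\Theta_n$ such that each $\theta\in\Theta_n$ is detected by some invariant test, with error probabilities tending to zero uniformly. Yet for every test, the level plus the largest type II error over $\lambda\Theta_n$ is at least $1-o(1)$.
\end{itemize}
\end{theorem}

The reason for the difference is that a test can profit from energy that is spread too thinly for any of it to be located. Knowing the scales that carry such energy helps the oracle to detect it, but not to estimate it. \citet{Spo} found a price of order $(\log\log n)^{1/4}$ for not knowing one such scale. In (ii) a whole set of scales is unknown. For tests that dominate all $p$-norm tests, see \citet{KP}.

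\section{Discussion}\label{sec:disc}

For identification, one estimator can replace prior knowledge of the cluster structure at all scales. The results have three limitations.

First, the remainder in Theorem~\ref{main} is a fraction of the total energy. This suits rare and weak signals, but it says little about weak clusters when a few strong ones dominate $\|\theta\|^2$.

Second, the guarantees are asymptotic. The constants are large, $\eta$ decays very slowly, and the computational cost grows rapidly with $b$. We make no claim about moderate sample sizes.

Third, two exponents remain open. The best remainder lies between $1/\log b$ and $(\log b)^{-1/6}$, and the price for detection lies between $D^{1/8}$ and $D^{1/4}$.

\section{Proofs}\label{sec:proofs}

\subsection{Some basic results}

The first lemma shows that $f_K$ dominates every orbit mixture at a cost given by the Molien series $\mathcal M_K$. For the symmetric group this series counts integer partitions, which play a similar role in the compression of patterns \citep{OSZ}.

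\begin{lemma}\label{mehler}
The density $f_K$ is $K$-invariant, and for all $x$ and $c$,
\[
\ave_{g\in K}\phi(x-gc)\le\mathcal M_K\,e^{\eps\|c\|^2/2}f_K(x).
\]
Moreover, $\log\mathcal M_{K_H}\le(|H|+2)/\eps$.
\end{lemma}

\begin{proof}
In dimension $k$, the density of $N(ux,(1-u^2)I)$ with respect to $N(0,I)$ is the Mehler kernel
\[
k_u(x,y)=(1-u^2)^{-k/2}\exp\Bigl\{\frac{2u\langle x,y\rangle-u^2\|x\|^2-u^2\|y\|^2}{2(1-u^2)}\Bigr\}.
\]
It satisfies $\int k_u(x,y)k_u(x',y)\phi(y)\,dy=k_{u^2}(x,x')$. Collecting the quadratic terms shows that $k_t(x,gx)\phi(x)$ is the $N(0,\Sigma_g)$ density divided by $\det(I-tg)$. With $u=\sqrt t$ we obtain
\begin{equation}\label{square}
\mathcal M_K\frac{f_K(x)}{\phi(x)}=\ave_gk_t(x,gx)=\int\Bigl\{\ave_gk_u(gx,y)\Bigr\}^2\phi(y)\,dy,
\end{equation}
which is invariant in $x$.

Define $h>0$ by $h(y)^2=\ave_g\exp\{\langle y,gc\rangle/u-\|c\|^2/(2t)\}$. Then $h$ is invariant and log-convex, and $\int h^2\phi=1$. By Cauchy--Schwarz and then Jensen's inequality, (\ref{square}) is at least
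\[
\Bigl\{\ave_g\int k_u(gx,y)h(y)\phi(y)\,dy\Bigr\}^2\ge h(ux)^2 .
\]
Since $1/t-1=\eps$, we have $h(ux)^2\phi(x)=e^{-\eps\|c\|^2/2}\ave_g\phi(x-gc)$. This proves the first bound.

For all permutations of $j$ coordinates, Molien's formula gives $\mathcal M=\prod_{i\le j}(1-t^i)^{-1}$. Each fixed coordinate contributes a factor $1/(1-t)=1+1/\eps$, and restricting to $\R^b_0$ removes one such factor. Finally, $1-t^j\ge j(1-t)t^{j-1}$ gives
\[
\sum_{i\ge1}\log\frac1{1-t^i}=\sum_{j\ge1}\frac{t^j}{j(1-t^j)}\le\frac t{1-t}\sum_{j\ge1}\frac1{j^2}\le\frac2\eps. \qedhere
\]
\end{proof}

We use the following form of the mismatched estimation identity of \citet{Ver}. Let $p,q$ be distributions on $\R^n$ with finite second moments, and let $p_s,q_s$ be their convolutions with $N(0,sI)$. Then
\begin{equation}\label{verdu}
\KL(p\|q)=\frac12\int_0^\infty\!\!\int\|\nabla\log p_s-\nabla\log q_s\|^2\,p_s\,dy\,ds .
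\end{equation}

\subsection{Proofs for Section~\ref{sec:est}}

For an internal node $v$ let $G_v$ be the automorphism group of its subtree. Let $\theta_v$ be the vector of all contrasts of $\theta$ at and below $v$, and let $p_v=\ave_{g\in G_v}\phi(\cdot-g\theta_v)$. Put
\[
\Gamma_v=\KL(p_v\|q_v),\qquad\Gamma^0_v=\KL(p_v\|\phi_v),
\]
and set both to zero at the sites. A \emph{subtree rooted at $v$} is a connected set of internal nodes whose highest node is $v$.

\begin{lemma}\label{step}
For every internal node $v$ and every $H\subset\{1,\ldots,b\}$,
\[
\Gamma_v\le(|H|+1)\log2+\frac{|H|+2}\eps+\frac{\eps e_v}2+\sum_{i\in H}\Gamma_{vi}+\sum_{i\notin H}\Gamma^0_{vi}.
\]
\end{lemma}

\begin{proof}
A permutation $\pi$ of the children acts by permuting both the entries of $x^v$ and the subtrees of the children. Let
\[
P=\ave_{\pi\in K_H}\pi\bigl(N(\theta^v,I)\otimes p_{v1}\otimes\cdots\otimes p_{vb}\bigr),
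\]
and let $Q$ be the density that $w_H$ multiplies in (\ref{q}). Averaging over all $\pi$, we have $p_v=\ave_\pi\pi P$ and $q_v\ge2^{-|H|-1}\ave_\pi\pi Q$. Joint convexity of the divergence gives
\[
\Gamma_v\le(|H|+1)\log2+\KL(P\|Q).
\]

We apply the chain rule to $\KL(P\|Q)$, starting with $x^v$. By Lemma~\ref{mehler} this coordinate contributes at most $(|H|+2)/\eps+\eps e_v/2$. Given $x^v$, the law of the remaining coordinates under $P$ is a mixture of product laws, indexed by $\pi\in K_H$. Each of these has divergence $\sum_{i\in H}\Gamma_{vi}+\sum_{i\notin H}\Gamma^0_{vi}$ from the corresponding factor of $Q$. Convexity completes the proof.
\end{proof}

The next lemma is the reason that the depth does not appear in our bounds. It controls the second moment of the likelihood ratio through the overlap of two random copies of the signal, as in \citet{ACHZ} and \citet{ABDL}. Put
\[
A=\frac1{8\eps^2},\qquad A'=\frac{A}{\eps}=\frac{\log b}8 .
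\]

\begin{lemma}\label{hidden}
Suppose that $\sum_{w\in\mathcal U}e_w\le A|\mathcal U|$ for every subtree $\mathcal U$ rooted at $v$. Then $\Gamma^0_v\le25\,\eps\|\theta_v\|^2$.
\end{lemma}

\begin{proof}
Let $g$ be uniform on $G_v$. Its permutations $\pi_w$ are independent and uniform, and $gw$ is determined by the permutations at the strict ancestors of $w$. We reveal the $\pi_w$ from the top down.

Put $M(x,y)=\E e^{\langle x,gy\rangle}$. This is the inner product in $L^2(\phi)$ of the likelihood ratios of the orbit mixtures of $x$ and $y$. Hence $M(x,y)^2\le M(x,x)M(y,y)$, and Jensen's inequality gives $\Gamma_v^0\le\log M(\theta_v,\theta_v)$.

Let $\mathcal L$ be the set of nodes at or below $v$ with $e_w>A'$. Write $\theta_v=x+y$, where $x$ keeps the contrasts outside $\mathcal L$ and $y$ keeps those in $\mathcal L$. Apply H\"older's inequality to the four terms of $\langle x+y,g(x+y)\rangle$, and then the bound on $M(x,y)$. This gives
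\begin{equation}\label{split}
\Gamma^0_v\le\tfrac12\log M(2x,2x)+\tfrac12\log M(2y,2y).
\end{equation}

\emph{Small nodes.} We have $4\langle x,gx\rangle=\sum_w\xi_w$ with $\xi_w=4\langle\pi_wx^w,x^{gw}\rangle$. Given the earlier permutations, $\xi_w$ has mean zero and variance
\[
\frac{16\|x^w\|^2\|x^{gw}\|^2}{b-1}\le\frac{16A'e_w}{b-1}.
\]
Also $|\xi_w|\le4A'$, and $e^{4A'}=\sqrt b$. The conditional expectation of $e^{\xi_w}$ is therefore at most
\[
1+\frac{\sqrt b\,\log b}{b-1}\,e_w\le e^{2\eps e_w},
\]
where we used $b\ge8$. This bound is not random, so $\log M(2x,2x)\le2\eps\|\theta_v\|^2$.

\emph{Large nodes.} Let $L=|\mathcal L|\le\|\theta_v\|^2/A'$. We may assume $L\ge1$. Let $\mathcal S$ be the union of the paths from $v$ to $\mathcal L$, and let $\mathcal U=\mathcal S\cap g^{-1}\mathcal S$. Both $\mathcal U$ and $g\mathcal U$ are subtrees rooted at $v$, so the hypothesis gives
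\[
\langle y,gy\rangle\le\tfrac12\sum_{w\in\mathcal U}(e_w+e_{gw})\le A|\mathcal U| .
\]

Call a node of $\mathcal S$ \emph{exceptional} if it equals $v$ or has a sibling in $\mathcal S$. Since $\mathcal S$ has at most $L$ leaves, fewer than $2L$ nodes are exceptional. Call $w\in\mathcal U$ a \emph{trial} if $w$ and $gw$ each have exactly one child in $\mathcal S$. Call the trial a \emph{success} if $g$ maps the first of these children to the second. Whether $w$ is a trial is known before $\pi_w$ is revealed, and a trial succeeds with conditional probability $1/b$.

Let $N_0$ be the number of trials and $N_1$ the number of successes. If $w\in\mathcal U$ and neither $w$ nor $gw$ is exceptional, then the parent of $w$ is a success, and it has no other child in $\mathcal U$. Thus
\[
N_0\le|\mathcal U|\le N_1+4L .
\]
Put $\lambda=4A+1$. Then $e^\lambda\le b$, because $b\ge8$. At each trial the variable $\exp(\lambda\one\{\text{success}\}-1)$ has conditional mean at most $2/e<1$. Therefore $\E e^{\lambda N_1-N_0}\le1$. Since
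\[
4A|\mathcal U|=\lambda|\mathcal U|-|\mathcal U|\le\lambda N_1-N_0+4\lambda L,
\]
we obtain
\[
\log M(2y,2y)\le4\lambda L\le\frac{16A+4}{A'}\|\theta_v\|^2\le48\,\eps\|\theta_v\|^2 .
\]
The lemma now follows from (\ref{split}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{red}]
We prune the tree as in dyadic CART. Let $\mathcal T$ maximize $\sum_{v\in\mathcal T}(e_v-A)$ among the subtrees rooted at the root. Comparison with the root alone gives
\[
|\mathcal T|\le1+8\eps^2\sum_{v\in\mathcal T}e_v .
\]
Let $\partial\mathcal T$ be the set of internal nodes outside $\mathcal T$ whose parent is in $\mathcal T$. By maximality, each of them satisfies the hypothesis of Lemma~\ref{hidden}.

Apply Lemma~\ref{step} at every $v\in\mathcal T$, with $H$ the set of its children in $\mathcal T$. The sizes of these sets sum to $|\mathcal T|-1$, so
\begin{align*}
\Gamma_{\rm root}&\le\frac{5|\mathcal T|}\eps+\frac\eps2\sum_{v\in\mathcal T}e_v+\sum_{v\in\partial\mathcal T}\Gamma^0_v\\
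&\le\frac5\eps+41\eps\sum_{v\in\mathcal T}e_v+25\eps\sum_{v\notin\mathcal T}e_v .
\end{align*}
The $N(0,1+2/\eps)$ density is $f_K$ for the trivial group on $\R$. By Lemma~\ref{mehler}, the remaining coordinate $\bar x_{\rm root}$ adds at most $1/\eps+\eps\bar\theta_{\rm root}^2/2$.
\end{proof}

\subsection{Proofs for Section~\ref{sec:opt}}

\begin{lemma}\label{bayes}
Let $\theta\sim\Pi$ have a finite second moment, let $\Pi'$ be any invariant prior, and put $\theta^*=\E[\theta\mid Y,s]$. Then
\[
\E\|\hat\theta-\theta^*\|^2\le\frac4\eta\Bigl\{\KL(p_\Pi\|p_{\Pi'})+41\eps\,\E\|\theta\|^2+\frac6\eps\Bigr\},
\]
and $\E\|\hat\theta-\theta\|^2\le R(\Pi,1+\eta)+\E\|\hat\theta-\theta^*\|^2$.
\end{lemma}

\begin{proof}
Write $p=p_\Pi$. Tweedie's formula gives $\theta^*=Y+(1+s)\nabla\log p_s(Y)$. The density of $s$ is $(1+\eta)/\{\eta(1+s)^2\}$ on $(0,\eta)$, so (\ref{verdu}) yields
\[
\E\|\hat\theta-\theta^*\|^2\le\frac{2(1+\eta)}\eta\KL(p\|q)\le\frac4\eta\KL(p\|q).
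\]

Let $\bar p=\int p_\theta\,d\Pi(\theta)$ be the average of $p$ over $G$. For every invariant density $f$, the function $\log(\bar p/f)$ has the same integral under $p$ and $\bar p$. Hence
\[
\KL(p\|f)=\KL(p\|\bar p)+\KL(\bar p\|f).
\]
Taking $f=p_{\Pi'}$ and then $f=q$ gives $\KL(p\|q)\le\KL(p\|p_{\Pi'})+\KL(\bar p\|q)$. Convexity and Theorem~\ref{red} bound the last term.

The second claim holds because $\hat\theta-\theta^*$ and $\theta^*-\theta$ are orthogonal, and the Bayes risk is nondecreasing in the noise variance.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $q_s$ is invariant, the risk of $\hat\theta$ is constant on orbits. Apply Lemma~\ref{bayes} with $\Pi=\Pi'$ uniform on the orbit of $\theta$, and recall that $\eps=\eta^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{ham}]
(i) Use the same prior, and put $\psi_i=\theta^*_i/\mu$ and $\Delta_i=|\hat\theta_i/\mu-\psi_i|$. Then $\sum_i\psi_i=|S|$, and Lemma~\ref{bayes} gives $\E\sum_i\Delta_i^2=o(|S|)$. The Bayes selector $\{i:\psi_i>1/2\}$ has risk at most $R_{\rm Ham}(\theta,1+\eta)$.

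At a site where $\hat S_\mu$ disagrees with this selector, the excess conditional risk is $|2\psi_i-1|\le2\Delta_i$. At such a site either $\psi_i\ge1/4$ or $\Delta_i\ge1/4$. So the excess at any site is at most $4\sqrt{\psi_i}\Delta_i+8\Delta_i^2$. By Cauchy--Schwarz its expected sum is $o(|S|)$.

(ii) We have $\|\hat\mu\one_{\hat S}-\theta\|\le2\|\hat\theta-\theta\|$, so Theorem~\ref{main} gives
\[
\mu^2|S\setminus\hat S|+(\hat\mu-\mu)^2|S\cap\hat S|+\hat\mu^2|\hat S\setminus S|=o_p(\mu^2|S|).
\]
The three terms show in turn that $|S\setminus\hat S|=o_p(|S|)$, that $\hat\mu/\mu\to1$ in probability, and that $|\hat S\setminus S|=o_p(|S|)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{nec}]
Let $u_i\in\R_0^b$ be the unit vector proportional to the $i$th basis vector minus its mean. Then $\|u_i-u_{i'}\|^2\ge2$ for $i\ne i'$. Let $\tau_0^2=24\log b$ and $\tau\in\{\tau_0,\tau_0+1\}^D$. For a site $x$ we define a signal $\theta(x,\tau)$. At the ancestor of $x$ of height $j$ it has the contrast $\tau_ju_i$, where $i$ indexes the child that contains $x$. All its other coordinates are zero.

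The orbit of $\theta(x,\tau)$ is obtained by varying $x$. If the lowest common ancestor of $x$ and $x'$ has height $j$, then
\[
2\tau_0^2j\le\|\theta(x,\tau)-\theta(x',\tau)\|^2\le4(\tau_0+1)^2j .
\]
At noise variance $2$, least squares over the orbit prefers $x'$ to $x$ with probability at most $e^{-\tau_0^2j/8}=b^{-3j}$. There are fewer than $b^j$ such sites $x'$. Hence
\[
R(\theta(x,\tau),2)\le4(\tau_0+1)^2\sum_{j\ge1}jb^{-2j}\le C .
\]

Now fix $x$ and let $\tau$ be uniform. This gives $D$ independent two-point problems, so the Bayes risk is $c_0D$ for an absolute constant $c_0>0$. Every estimator thus has risk at least $c_0D$ at some $\theta(x,\tau)$. It remains to note that $D\le\|\theta(x,\tau)\|^2\le(\tau_0+1)^2D$.
\end{proof}

\subsection{Proofs for Section~\ref{sec:blocks}}

Fix $\delta\in(0,1)$, and let $I$ be a $\kappa$-regular block with $\ell=|I|^{1/d}$. Its \emph{fine cells} are the cells of side $h$, the largest power of $a$ not exceeding $\max(1,\delta\ell)$. Its \emph{coarse cells} are the cells of side $h'$, the smallest power of $a$ that is at least $\min(n^{1/d},\ell/\delta)$. A coarse cell contains at most $k=b^2\delta^{-2d}$ fine cells.

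The \emph{corner} of a cell is its site with the smallest coordinates. If $I$ lies in one coarse cell, let $I'$ be the union of the fine cells whose corner belongs to $I$. Otherwise let $I'=\emptyset$.

\begin{lemma}\label{pixel}
If $I$ is translated uniformly at random, then $\E|I\triangle I'|\le(d+1)\kappa\delta|I|$.
\end{lemma}

\begin{proof}
The block meets more than one coarse cell with probability at most $d\kappa\delta$. Let $c(x)$ be the corner of the fine cell that contains $x$, so that $\|x-c(x)\|_\infty\le h-1\le\delta\ell$. The probability that exactly one of $x$ and $c(x)$ lies in the translated block is $|I\triangle(I+x-c(x))|/n\le\kappa\delta|I|/n$. Now sum over $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{poisson}]
The prior is translation invariant, so we may ignore the random translation. Let $\nu$ be the intensity, take $\delta=\eps$, and put $\delta'=(d+1)\kappa\delta$ and $\theta'=\sum_j\mu_j\one_{I_j'}$.

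Let $\bar\mu=\E\theta_x$, which does not depend on $x$. Campbell's formula gives
\begin{align*}
\mathcal E&=\int\mu^2|I|\,d\nu+n\bar\mu^2,\\
\E\|\theta-\theta'\|^2&=\int\mu^2|I\triangle I'|\,d\nu+\sum_x(\bar\mu-\E\theta'_x)^2 .
\end{align*}
A site belongs to $I'$ only if its corner belongs to $I$, and the corner depends only on the site and on $|I|$. Translation invariance therefore gives $0\le\E\theta'_x\le\bar\mu$. By Lemma~\ref{pixel},
\[
\sum_x(\bar\mu-\E\theta'_x)\le\int\mu|I\triangle I'|\,d\nu\le\delta'n\bar\mu .
\]
Applying Lemma~\ref{pixel} also to the integral of $\mu^2|I\triangle I'|$, we get $\E\|\theta-\theta'\|^2\le\delta'\mathcal E$.

For each block that lies in one coarse cell $B$, record $(\mu,|I|,B,I')$. These records form a Poisson process with some intensity $\nu'$, and they determine $\theta'$. Under $\nu'$ the cell $B$ is uniform given $(\mu,|I|)$. Define $\nu''$ from $\nu'$ by replacing $I'$ with a uniformly chosen union of fine cells of $B$.

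Then $\nu''$ is $G$-invariant, it has the same mass as $\nu'$, and $d\nu'/d\nu''\le2^k$. The divergence between the two Poisson processes is thus $\int\log(d\nu'/d\nu'')\,d\nu'\le mk$. Let $\Pi'$ be the law of the signal built from the second process, which is an invariant prior. The chain rule for the pair (records, $X$), together with convexity, gives
\[
\KL(p_\Pi\|p_{\Pi'})\le mk+\tfrac12\E\|\theta-\theta'\|^2\le mb^2\eps^{-2d}+\tfrac12(d+1)\kappa\eps\,\mathcal E .
\]
The theorem follows from Lemma~\ref{bayes}, because every fixed power of $1/\eps$ is $O(b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{boundary}]
(i) We bound the oracle risk of the translated signal, which we again call $\theta$. Fix $\delta\in(0,1)$ and $\beta<r_0<r_1<r$. All blocks have the same fine and coarse cells, and $k=o(\log n)$. For a coarse cell $B$ let $P_B$ project onto the vectors that are supported on $B$ and constant on fine cells.

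Given $U=\theta+\sigma Z$ with $\sigma^2=1+\eta$, keep $B$ if $\|P_BU\|^2>2r_0\sigma^2\log n$. Estimate $\theta$ by the sum of $P_BU$ over the kept cells. This estimator is equivariant, and its squared error is
\begin{equation}\label{err}
\sigma^2\sum_{B\text{ kept}}\|P_BZ\|^2+\sum_B\bigl(\|\theta\one_B\|^2-\|P_B\theta\|^2\one\{B\text{ kept}\}\bigr).
\end{equation}

In the first sum, the $O(m)$ coarse cells that meet $S$ contribute $O(mk)$ in expectation. There are at most $n/N$ other cells. Since $k=o(\log n)$, the Chernoff bound for the chi-squared distribution shows that each contributes at most $n^{-r_0+o(1)}$. Their total is $o(m)$, because $r_0>\beta$. So the first sum has expectation $o(m\log n)=o(\|\theta\|^2)$.

For the second sum let $\theta'$ be $\mu$ times the indicator of the union of the sets $I'$. Put $\Delta_B=\|(\theta-\theta')\one_B\|^2$. Since $\theta'\one_B$ is in the range of $P_B$, we have $\|\theta\one_B\|^2-\|P_B\theta\|^2\le\Delta_B$. There are three cases.
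\begin{itemize}
\item If $\|P_B\theta\|^2\ge2r_1\log n$, then $B$ is kept with probability $1-o(1)$, uniformly. Its term has expectation at most $\Delta_B+o(1)\|\theta\one_B\|^2$.
\item If $\|P_B\theta\|^2<2r_1\log n$ and $B$ contains a whole block, then $\|P_B\theta\|^2\le(r_1/r)\|\theta\one_B\|^2$. Its term is at most $\|\theta\one_B\|^2\le r\Delta_B/(r-r_1)$.
\item If $B$ contains no whole block, then $\theta'\one_B=0$. Its term is at most $\|\theta\one_B\|^2=\Delta_B$.
\end{itemize}

By Lemma~\ref{pixel}, the average of $\sum_B\Delta_B$ over the translations is at most $(d+1)\kappa\delta\|\theta\|^2$. Since $\delta$ is arbitrary, (\ref{err}) shows that the average of $R(\theta,1+\eta)$ is $o(\|\theta\|^2)$, uniformly in $S$. Also $\|\theta\|^2\ge2r\log n$, which is of larger order than $\eta^{-3}$. Theorem~\ref{main} gives $\E\|\hat\theta-\theta\|^2=o(\|\theta\|^2)$, and we conclude as in the proof of Corollary~\ref{ham}(ii).

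(ii) The torus holds $n^{1-\alpha+o(1)}$ disjoint translates of one regular block. Divide them into $m$ groups of $n^{\beta+o(1)}$, and build $S$ by choosing one translate uniformly from each group.

Within a group, the standardized sum over the chosen translate is $\sqrt{2r\log n}+O_p(1)$. The largest of the other sums is $(1+o_p(1))\sqrt{2\beta\log n}$. Since $r<\beta$, the chosen translate has posterior probability less than $1/2$ with probability $1-o(1)$. The Bayes selector then misses it, which proves the bound.

If a selector had the property in (i), we could replace it by $\emptyset$ whenever it has more than $2mN$ sites. Its risk would then be $o(mN)$, contradicting the bound.
\end{proof}

\subsection{Proofs for Section~\ref{sec:det}}

We use Theorem~8 of \citet{CW} in the following form. There is an absolute constant $C_0$ such that every nonzero real polynomial $f$ of degree at most $j$ in standard normal variables satisfies
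\begin{equation}\label{cw}
\P\bigl(|f|^{1/j}\le u\,\E|f|^{1/j}\bigr)\le C_0u,\qquad u>0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{det}]
(i) For $z\in\mathbb C^n$ and $k\ge1$ let
\[
F_k(z)=\frac1{k!}\ave_{g\in G}(z^\top gz)^k .
\]
For real $\theta$, $F_k(\theta)$ is the squared norm of the degree $k$ part of $p_\theta/\phi$, see \citet{KWB}. We evaluate it at $X+iW$, where $W\sim N(0,I)$ is independent of $X$. The test rejects if
\[
|F_k(X+iW)|>(C_1\sqrt{D+1})^k\quad\text{for some }k .
\]

\emph{Level.} We have $k!\,F_k(z)=\langle T,z^{\otimes2k}\rangle$, where $T$ is the orthogonal projection onto the invariant symmetric $k$-tensors. The squared Hilbert--Schmidt norm of $T$ is its rank, which is the number of orbits of multisets of $k$ sites. List such a multiset from left to right. Its orbit is determined by the heights of the lowest common ancestors of consecutive entries. Thus $\|T\|^2\le(D+1)^{k-1}$.

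For $\zeta=Z+iW$ and any tensor $T$ of order $j$, orthogonality of the monomials gives $\E|\langle T,\zeta^{\otimes j}\rangle|^2\le2^jj!\,\|T\|^2$. Hence
\[
\E|F_k(\zeta)|^2\le4^k\binom{2k}k(D+1)^{k-1}\le16^k(D+1)^k .
\]
By Markov's inequality the level is at most $\sum_{k\ge1}(16/C_1^2)^k$. This is at most $\gamma$ for a suitable $C_1=C_1(\gamma)$.

\emph{Power.} The hypothesis implies that the total variation distance between $p_\theta$ and $\phi$ is at least $1/2$. Therefore
\[
\sum_{k\ge1}F_k(\theta)=\int p_\theta^2/\phi-1\ge1,
\]
and $F_k(\theta)\ge2^{-k}$ for some $k$.

The function $w\mapsto|F_k(\lambda\theta+w\zeta)|^{1/(2k)}$ is subharmonic on $\mathbb C$, and the law of $\zeta$ is invariant under multiplication by complex numbers of modulus one. It follows that
\[
\E|F_k(\lambda\theta+\zeta)|^{1/(2k)}\ge F_k(\lambda\theta)^{1/(2k)}\ge\lambda/\sqrt2 .
\]
Apply (\ref{cw}) to $f=|F_k(\lambda\theta+\zeta)|^2$ with $j=4k$. The test accepts with probability at most $C_0\sqrt{2C_1}(D+1)^{1/4}/\lambda$, which proves (i).

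(ii) Let $V_j$ be the space of contrasts at the nodes of height $j$, and let $n_j$ be its dimension. Put
\[
k=\lfloor\sqrt D\rfloor,\qquad\delta=k^{-1/4}/\max(\lambda,1).
\]
Then $k\delta^2\to\infty$ and $\lambda^2\delta\to0$. Take $k$ disjoint groups of $k$ heights, and let $J$ contain one uniformly chosen height from each group. Let
\[
\theta=\sum_{j\in J}(\delta^2n_j)^{1/4}\xi_j,
\]
where the $\xi_j$ are independent and uniform on the unit spheres of the $V_j$. Let $\Theta_n$ be the support of this prior.

Given $\theta\in\Theta_n$, the oracle uses the invariant statistic $\sum_{j\in J}(\|P_{V_j}X\|^2-n_j)/\sqrt{n_j}$, where $P_{V_j}$ is the projection onto $V_j$. Its mean is $0$ under the null hypothesis and $k\delta$ under $\theta$. Its variance is at most $6k$ in both cases. Rejecting above $k\delta/2$ gives error probabilities at most $24/(k\delta^2)\to0$.

For an independent copy $\theta'$ we have $\E e^{u\langle\xi_j,\xi_j'\rangle}\le e^{u^2/(2n_j)}$. The second moment of the likelihood ratio for the prior of $\lambda\theta$ is therefore
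\[
\E e^{\lambda^2\langle\theta,\theta'\rangle}\le\E e^{\lambda^4\delta^2|J\cap J'|/2}=\Bigl(1+\frac{e^{\lambda^4\delta^2/2}-1}k\Bigr)^k\to1 .
\]
So the total variation distance between the mixture and the null distribution tends to zero.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem[Addario-Berry et al.(2010)]{ABDL} Addario-Berry, L., Broutin, N., Devroye, L. and Lugosi, G. (2010). On combinatorial testing problems. \emph{Ann. Statist.} 38, 3063--3092.

\bibitem[Arias-Castro et al.(2008)]{ACHZ} Arias-Castro, E., Cand\`es, E.~J., Helgason, H. and Zeitouni, O. (2008). Searching for a trail of evidence in a maze. \emph{Ann. Statist.} 36, 1726--1757.

\bibitem[Austin and Panchenko(2014)]{AP} Austin, T. and Panchenko, D. (2014). A hierarchical version of the de Finetti and Aldous--Hoover representations. \emph{Probab. Theory Related Fields} 159, 809--823.

\bibitem[Butucea et al.(2018)]{BNST} Butucea, C., Ndaoud, M., Stepanova, N.~A. and Tsybakov, A.~B. (2018). Variable selection with Hamming loss. \emph{Ann. Statist.} 46, 1837--1875.

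\bibitem[Cannella et al.(2026)]{CTHP} Cannella, N., Teh, A., Han, Y. and Polyanskiy, Y. (2026). Universal priors: solving empirical Bayes via Bayesian inference and pretraining. arXiv:2602.15136.

\bibitem[Carbery and Wright(2001)]{CW} Carbery, A. and Wright, J. (2001). Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\R^n$. \emph{Math. Res. Lett.} 8, 233--248.

\bibitem[Coifman and Donoho(1995)]{CD} Coifman, R.~R. and Donoho, D.~L. (1995). Translation-invariant de-noising. In \emph{Wavelets and Statistics}, 125--150. Springer.

\bibitem[Crouse et al.(1998)]{CNB} Crouse, M.~S., Nowak, R.~D. and Baraniuk, R.~G. (1998). Wavelet-based statistical signal processing using hidden Markov models. \emph{IEEE Trans. Signal Process.} 46, 886--902.

\bibitem[Donoho(1997)]{Don} Donoho, D.~L. (1997). CART and best-ortho-basis: a connection. \emph{Ann. Statist.} 25, 1870--1911.

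\bibitem[Donoho and Jin(2004)]{DJ} Donoho, D. and Jin, J. (2004). Higher criticism for detecting sparse heterogeneous mixtures. \emph{Ann. Statist.} 32, 962--994.

\bibitem[Greenshtein and Ritov(2009)]{GR} Greenshtein, E. and Ritov, Y. (2009). Asymptotic efficiency of simple decisions for the compound decision problem. \emph{IMS Lecture Notes Monogr. Ser.} 57, 266--275.

\bibitem[Han and Niles-Weed(2024)]{HNW} Han, Y. and Niles-Weed, J. (2024). Approximate independence of permutation mixtures. arXiv:2408.09341.

\bibitem[Ignatiadis and Kankanala(2026)]{IK} Ignatiadis, N. and Kankanala, S. (2026). Compound decisions and empirical Bayes via Bayesian nonparametrics. arXiv:2602.20115.

\bibitem[Ingster(1997)]{Ing} Ingster, Yu.~I. (1997). Some problems of hypothesis testing leading to infinitely divisible distributions. \emph{Math. Methods Statist.} 6, 47--69.

\bibitem[Jang and Walther(2024)]{JW} Jang, J. and Walther, G. (2024). Fast and optimal changepoint detection and localization using Bonferroni triplets. arXiv:2410.14866.

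\bibitem[Jeng et al.(2010)]{JCL} Jeng, X.~J., Cai, T.~T. and Li, H. (2010). Optimal sparse segment identification with application in copy number variation analysis. \emph{J. Amer. Statist. Assoc.} 105, 1156--1166.

\bibitem[Jiang and Zhang(2009)]{JZ} Jiang, W. and Zhang, C.-H. (2009). General maximum likelihood empirical Bayes estimation of normal means. \emph{Ann. Statist.} 37, 1647--1684.

\bibitem[Kaddouri and Ndaoud(2026)]{KN} Kaddouri, I. and Ndaoud, M. (2026). Sharp and adaptive cluster recovery in slowly mixing Gaussian hidden Markov models. arXiv:2610.09123.

\bibitem[Kock and Preinerstorfer(2021)]{KP} Kock, A.~B. and Preinerstorfer, D. (2021). Consistency of $p$-norm based tests in high dimensions: characterization, monotonicity, domination. arXiv:2103.11201.

\bibitem[Kou(2017)]{Kou} Kou, J. (2017). Identifying the support of rectangular signals in Gaussian noise. arXiv:1703.06226.

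\bibitem[Kou and Walther(2022)]{KW} Kou, J. and Walther, G. (2022). Large-scale inference with block structure. \emph{Ann. Statist.} 50, 1541--1572. arXiv:1907.00085.

\bibitem[Kunisky et al.(2019)]{KWB} Kunisky, D., Wein, A.~S. and Bandeira, A.~S. (2019). Notes on computational hardness of hypothesis testing: predictions using the low-degree likelihood ratio. arXiv:1907.11636.

\bibitem[Liang and Han(2025)]{LH} Liang, Y. and Han, Y. (2025). Sharp mean-field analysis of permutation mixtures and permutation-invariant decisions. arXiv:2509.12584.

\bibitem[Orlitsky et al.(2004)]{OSZ} Orlitsky, A., Santhanam, N.~P. and Zhang, J. (2004). Universal compression of memoryless sources over unknown alphabets. \emph{IEEE Trans. Inform. Theory} 50, 1469--1481.

\bibitem[Robbins(1951)]{Rob} Robbins, H. (1951). Asymptotically subminimax solutions of compound statistical decision problems. \emph{Proc. Second Berkeley Symp.}, 131--148.

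\bibitem[Spokoiny(1996)]{Spo} Spokoiny, V.~G. (1996). Adaptive hypothesis testing using wavelets. \emph{Ann. Statist.} 24, 2477--2498.

\bibitem[Verd\'u(2010)]{Ver} Verd\'u, S. (2010). Mismatched estimation and relative entropy. \emph{IEEE Trans. Inform. Theory} 56, 3712--3720.

\bibitem[Weinstein(2021)]{Wei} Weinstein, A. (2021). On the minimum attainable risk in permutation invariant problems. arXiv:2110.06250.

\bibitem[Willems et al.(1995)]{WST} Willems, F.~M.~J., Shtarkov, Y.~M. and Tjalkens, T.~J. (1995). The context-tree weighting method: basic properties. \emph{IEEE Trans. Inform. Theory} 41, 653--664.

\end{thebibliography}

\end{document}
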